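\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\init}{in}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\rP}{\widetilde{P}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ov}{\overline}

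\begin{document}

\title{Loop Homology of 1-Stunted Borel Constructions of $C_2$-Actions without a Section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao and Wu decomposed the mod 2 loop homology of the 1-stunted reduced Borel construction of a $C_2$-space whose orbit projection has a section. We treat every connected pointed $C_2$-space $X$, and prove the following. i) The loop homology factors as the tensor product of two subalgebras. One is a quotient $N$ of the tensor algebra on the reduced homology of $X$, whose relations we determine, and the other is free. The Poincar\'e series is an explicit rational expression in those of $X$ and $N$. ii) When a section exists, this decomposes each summand of Gao and Wu, with no condition on the fixed set. We also find exactly when a formula of Gao, Tan and Wu holds, and show that its stated hypothesis is insufficient. iii) For formal actions on finite complexes with formal fixed set, the Poincar\'e series has a closed form. We work out an example that has no section.
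\end{abstract}

\section{Introduction}

Beyond suspensions, there are few spaces whose loop homology can be written down. One family for which this has been attempted consists of the 1-stunted reduced Borel constructions of involutions. The known results require the orbit projection to have a section, which forces the involution to be the reflection of a double $Y\cup_A Y$. In Theorem \ref{thm:main} we give a homology decomposition for every pointed involution of a connected space.

We use the following conventions. The group $G=C_2$ has generator $g$. The letter $X$ denotes a connected pointed simplicial $G$-set, and $A$ its fixed subset. Coefficients are in $\F_2$. For a graded vector space $M$, we write $T(M)$ for the tensor algebra, $\Sigma M$ for the upward shift and $P(M)=\sum_n x^n\dim M_n$. For a pointed space $W$, put $\rP(W)=P(\rH_*(W))$. A bar over an algebra denotes its augmentation ideal. In statements about Poincar\'e series, $H_*(X)$ is assumed to be of finite type. Put $V=\rH_*(X)$ and $v=P(V)$.

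Let $WG$ be a contractible free simplicial $G$-set and $BG=WG/G$. The \emph{1-stunted reduced Borel construction} and its loop homology are
\[
Z=X\rtimes_G W^1_\infty G=(X\times_G WG)/(X\vee BG),\qquad D=H_*(\Omega Z).
\]
Carlsson \cite{Carlsson} gave a simplicial group model of $\Omega Z$. Wu \cite{Wu} decomposed $D$ for trivial actions, where $Z\simeq X\wedge \RP^\infty$. Gao and Wu \cite[Theorem 1.1]{GW} extended this to the case where $X\to Y=X/G$ has a section:
\begin{equation}\label{eq:GW}
\ov D\cong\bigoplus_{s\ge1}\rH_*(Y^{\wedge s}/\tD_s).
\end{equation}
Here $\tD_s$ consists of the basepoint and those $y_1\wedge\dots\wedge y_s$ with $y_i=y_{i+1}\in A$ for some $i$. Assuming also that the reduced diagonal of $A$ vanishes in homology, Gao, Tan and Wu \cite[Theorem 1.1]{GTW} stated the formula
\begin{equation}\label{eq:GTW}
P(D)=\frac{1-x}{1-x-(1-x)\rP(Y)-x\rP(A)}.
\end{equation}
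Connectedness is assumed in \cite{GTW}, as it is here, although it is not stated in \cite{GW}.

The section cannot simply be dropped from \eqref{eq:GW}. If $X$ is the one-point compactification of $\mathbb R^3$ with $g=-1$, then $\Omega Z\simeq\Omega(\RP^\infty/\RP^3)$ is 2-connected, whereas $X/G\simeq\Sigma\RP^2$ has homology in degree 2. A general decomposition therefore needs different pieces.

The 1-skeleton of $WG$ gives an inclusion $\Sigma X\subset Z$. Our first piece is the \emph{suspension subalgebra}
\[
N=\im\bigl(T(V)\cong H_*(\Omega\Sigma X)\longrightarrow D\bigr).
\]
To describe its relations we may assume that $X$ has one vertex (see Section \ref{sec:prelim}). Let $C$ be its reduced normalized chain complex, with Alexander--Whitney coproduct $\Delta c=c'\otimes c''$, the summation sign being omitted. Regard $V$ as a space of representing cycles in $C$. Form the skew polynomial ring $T(C)[t;g]$, in which $|t|=-1$ and $tw=g(w)t$. Let $J$ be the two-sided ideal generated by the elements
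\begin{equation}\label{eq:rho}
\rho(c)=dc+tc+ct+c'\,t\,c''\qquad(c\in C).
\end{equation}
Its \emph{initial ideal} $\init J\subset T(C)$ consists of those $w$ for which $J$ contains an element $t^r(w+tw_1+t^2w_2+\cdots)$, with $r\ge0$ and $w_i\in T(C)$.

\begin{theorem}\label{thm:main}
Let $X$ be any connected pointed simplicial $C_2$-set.
\begin{enumerate}
\item[(i)] There are right ideals $\ov N\supset S_1\supset S_2\supset\cdots$ of $N$, natural in $X$, with the following property. The tensor algebra on $S=\bigoplus_{n\ge1}\Sigma^nS_n$ embeds in $D$ as a subalgebra, and multiplication is an isomorphism of $(N,T(S))$-bimodules
\[
N\otimes T(S)=\bigoplus_{k\ge0}N\otimes S^{\otimes k}\xrightarrow{\ \cong\ }H_*\bigl(\Omega(X\rtimes_G W^1_\infty G)\bigr).
\]
\item[(ii)] As an algebra, $N\cong T(V)/(T(V)\cap\init J)$.
\item[(iii)] The Poincar\'e series satisfy
\[
\frac{1-x}{P(D)}=\frac{1+x}{P(N)}-x(2-v),\qquad
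P(S)=\frac{x}{1-x}\bigl((2-v)P(N)-2\bigr).
\]
\end{enumerate}
\end{theorem}

Thus the Betti numbers of $\Omega Z$ are determined by those of $X$ and by the Hilbert series of the algebra in (ii). Our next result says that the decomposition refines \eqref{eq:GW} when there is a section. The \emph{cobar spectral sequence} of $A$ is obtained by filtering the cobar construction on its chains by word length. Its $E^1$ term is $T(\Sigma^{-1}\rH_*(A))$, and $d^1$ is given by the reduced diagonal.

\begin{theorem}\label{thm:section}
Suppose that $X\to Y=X/G$ has a section.
\begin{enumerate}
\item[(i)] Both $N$ and $S$ have a second grading, called weight, such that $\rH_*(Y^{\wedge s}/\tD_s)$ is the part of $N\otimes T(S)$ of weight $s$, for each $s\ge1$. If $P_z$ is the Poincar\'e series in which $z$ records the weight, then
\[
\frac{1-zx}{1+\sum_{s\ge1}z^s\rP(Y^{\wedge s}/\tD_s)}
=\frac{1+x}{P_z(N)}-x\bigl(1+z-z\rP(Y)-z^2\rP(Y/A)\bigr).
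\]
\item[(ii)] Formula \eqref{eq:GTW} holds if and only if the cobar spectral sequence of $A$ collapses at $E^1$.
\end{enumerate}
\end{theorem}

The hypothesis of \cite{GTW} says only that $d^1=0$. Example \ref{eg:massey} shows that this is not sufficient, either for \eqref{eq:GTW} or for \cite[Theorem 1.2]{GW}.

Call the action \emph{formal} if the reduced chains of $X$ are connected to $V$, with zero differential, by a zigzag of equivariant quasi-isomorphisms of differential graded coalgebras. A pointed simplicial set is \emph{formal} if the same holds with no group acting. Let $R$ be the algebra $H^*(X)^G/(1+g)H^*(X)$, and put
\[
E(z,x)=\sum_{i,j}\dim\Tor^R_{i,j}(\F,\F)\,z^ix^j,
\]
where $j$ is the internal degree.

\begin{theorem}\label{thm:formal}
If the action is formal, then
\[
N\cong T(V)/\langle\, c+gc+c'g(c'')\mid c\in V\,\rangle.
\]
If moreover $X$ is finite and $A$ is formal, then
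\[
\frac1{P(D)}=\frac{1-v}{2}-\frac{x}{1-x}+\frac{1+x}{2(1-x)E(1,x)}.
\]
If $X$ is formal and the action is trivial, then the individual summands of \eqref{eq:GW} are given by
\[
\frac1{1+\sum_{s\ge1}z^s\rP(X^{\wedge s}/\tD_s)}
=\frac{1-zv}{1+z}-\frac{zx}{1-zx}+\frac{z(1+x)}{(1+z)(1-zx)E(z,x)}.
\]
\end{theorem}

In the following example there is no section, and the reduced diagonal of the fixed set is nonzero in homology.

\begin{proposition}\label{prop:example}
Let $G$ act on $X=\RP^2\times\RP^2$ by exchanging the factors. Then
\[
P(D)=\frac{(1-x)(1+x^2)}{1-2x-2x^3+x^5}.
\]
\end{proposition}

The idea of expressing loop homology through the subalgebra that comes from a suspension goes back to Lemaire's work on cones of maps between suspensions \cite{Lemaire}; see also Bubenik \cite{Bubenik}. Those results concern one stage of attachments, while $Z$ is built from $\Sigma X$ in infinitely many stages. We control all the stages at once with a Gysin sequence. Relations between the homology of free differential algebras and Hilbert series were studied by Gulliksen \cite{Gulliksen} and by Anick and Gulliksen \cite{AG}.

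Section \ref{sec:prelim} sets up a chain model for $\Omega Z$ and its Gysin sequence. The relations of $N$ are found in Section \ref{sec:N}. Theorems \ref{thm:main}, \ref{thm:section} and \ref{thm:formal} are proved in Sections \ref{sec:main}, \ref{sec:section} and \ref{sec:formal}. Section \ref{sec:example} contains the example.

\section{Preliminaries}\label{sec:prelim}

A \emph{coalgebra} will mean a nonnegatively graded coassociative differential coalgebra without counit. The reduced normalized chains $\rC(W)$ of a pointed simplicial set form a coalgebra. All completions, products and power series are taken degreewise.

For a coalgebra $K$, let $\widehat\Omega K=\prod_{\ell\ge0}(\Sigma^{-1}K)^{\otimes \ell}$ be the cobar construction completed by word length. This functor preserves quasi-isomorphisms: each truncation by word length does so, and the truncations form a tower of surjections. Completion has no effect if $K$ lies in degrees at least 2. If $W$ is simply connected, we may compare it with the 1-reduced part of the singular complex of $|W|$. Adams' theorem \cite{Adams} then gives a natural algebra isomorphism
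\begin{equation}\label{eq:adams}
H_*(\widehat\Omega\rC(W))\cong H_*(\Omega W).
\end{equation}

\begin{definition}
Let $C$ be a coalgebra with an involution $g$. Let $\cD=\cD(C)$ be the tensor algebra, completed by word length, on symbols $c_n$ for $c\in C$ and $n\ge0$. These are linear in $c$ and have degree $|c|+n$. Symbols with negative index are zero. The differential is
\begin{equation}\label{eq:d}
d(c_n)=(dc)_n+(c+gc)_{n-1}+\sum_{i+j=n-1}c'_i\,(g^{i+1}c'')_j .
\end{equation}
We regard the completed tensor algebra $\widehat T(C)$ as a differential subalgebra of $\cD$ through $c\mapsto c_0$.
\end{definition}

The rule $c_n\mapsto(gc)_n$ defines an automorphism of the differential algebra $\cD$, which we also call $g$.

\begin{lemma}\label{lem:model}
For $C=\rC(X)$ there is a natural algebra isomorphism $H_*(\cD)\cong D$. It identifies the image of $H_*(\widehat T(C))=T(V)$ with $N$. Moreover $D$ is a free left $N$-module.
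\end{lemma}

\begin{proof}
Take $WG$ to have $G^{n+1}$ as its set of $n$-simplices. The nondegenerate ones are $e_n=(1,g,1,g,\dots)$ and $ge_n$, and
\[
de_n=(1+g)e_{n-1},\qquad \Delta e_n=\sum_{i+j=n}e_i\otimes g^ie_j .
\]
On normalized chains the shuffle map $C_*(X)\otimes C_*(WG)\to C_*(X\times WG)$ is a natural quasi-isomorphism that respects coproducts \cite[\S17]{EM}. Both sides are bounded below complexes of free $\F G$-modules, so it remains a quasi-isomorphism on coinvariants.

Now divide by the chains of $X\vee BG$. We obtain a quasi-isomorphism of coalgebras $K\to\rC(Z)$, where $K=\bigoplus_{n\ge1}C\otimes e_n$. Writing $c_n=\Sigma^{-1}(c\otimes e_{n+1})$ identifies $\widehat\Omega K$ with $\cD$. The same construction for the 1-skeleton of $WG$ gives $C\otimes e_1\to\rC(\Sigma X)$, and $\widehat\Omega(C\otimes e_1)=\widehat T(C)$.

The space $\Sigma X$ is simply connected. So is $Z$, because $\pi_1(X\vee BG)$ maps onto $\pi_1(X\times_GWG)=\pi_1X\rtimes G$. Thus \eqref{eq:adams} gives the first two claims. Finally, $N$ is the image of a map of Hopf algebras, and a connected graded Hopf algebra is free over each of its Hopf subalgebras \cite[Theorem 4.4]{MM}.
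\end{proof}

Define an operator of degree $-1$ on $\ov\cD$ by
\[
\theta(c_nw)=(gc)_{n-1}w\qquad(w\in\cD).
\]
It is right $\cD$-linear. It is a chain map, since $\theta d(c_n)$ and $d\theta(c_n)$ both equal
\[
(g\,dc)_{n-1}+(c+gc)_{n-2}+\sum_{i+j=n-2}(gc')_i\,(g^{i}c'')_j .
\]
We write $\theta_*$ for the induced operator on $\ov D$.

An equivariant quasi-isomorphism of coalgebras induces quasi-isomorphisms on $\cD$ and on $\widehat T(C)$, and these commute with $\theta$. Hence it changes none of $D$, $N$ and $\theta_*$. In particular we may replace $X$ by the $G$-subcomplex of the singular complex of $|X|$ whose simplices have all their vertices at the basepoint. \emph{Until the end of Section \ref{sec:main} we assume that $C$ lies in positive degrees}, so that no completion is needed.

\begin{lemma}\label{lem:gysin}
There is a long exact sequence
\[
\cdots\to(V\otimes D)_n\to\ov D_n\xrightarrow{\theta_*}\ov D_{n-1}\to(V\otimes D)_{n-1}\to\cdots,
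\]
in which $V\otimes D\to\ov D$ is multiplication. In particular $\ker\theta_*=\ov ND$.
\end{lemma}

\begin{proof}
The map $\theta\colon\ov\cD\to\ov\cD$ is surjective. Its kernel is spanned by the words $c_0w$, and is the tensor product of complexes $C\otimes\cD$. Take homology, and recall that $V$ generates $N$.
\end{proof}

\section{The Suspension Subalgebra as a Quotient of a Tensor Algebra}\label{sec:N}

In this section we embed $D$ in the algebra $\cQ=\cD/\langle d\cD\rangle$, which has no differential, and then locate $N$ inside $\cQ$. The first lemma uses the standard argument for the freeness of invariants of a free algebra, due to Lane and Kharchenko (see \cite{Cohn,Kharchenko}). We do not claim it as new; compare \cite{AG,Gulliksen}.

\begin{lemma}\label{lem:free}
Let $T=T(B)$, with $B$ in positive degrees, and let $\gamma$ be a graded algebra automorphism with $\gamma^2=1$. Let $\delta\colon T\to T$ be a homogeneous linear map such that
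\[
\delta^2=0,\qquad\delta\gamma=\gamma\delta,\qquad\delta(ab)=\delta(a)\gamma(b)+a\delta(b).
\]
Let $I$ be the two-sided ideal generated by $\delta B$. Then $I\cap\ker\delta=\im\delta$. If $B$ is of finite type, then
\[
P(T/I)=P(T)\,\frac{P(\ker\delta/\im\delta)}{P(\ker\delta)} .
\]
The same formula holds for bigraded series if $\gamma$ and $\delta$ are bihomogeneous.
\end{lemma}

\begin{proof}
The product rule shows that $\im\delta\subset I$ and that $a\delta(b)\in(\im\delta)T$. Hence $I=(\im\delta)T$. A graded right ideal of $T$ is a free module, and any minimal homogeneous generating set is a basis. Thus $I=\bigoplus_i b_iT$ for some homogeneous $b_i\in\im\delta$.

Since $\delta(\sum b_ia_i)=\sum b_i\delta(a_i)$, we have $I\cap\ker\delta=\bigoplus_i b_i\ker\delta$. This lies in $\im\delta$, because $\delta(u)a=\delta(u\gamma(a))$ whenever $\delta a=0$. Therefore
\[
I\cap\ker\delta=\im\delta=\bigoplus_i b_i\ker\delta .
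\]
It follows that $P(I)/P(T)=\sum_i x^{|b_i|}=P(\im\delta)/P(\ker\delta)$. Subtracting from 1 gives the formula.
\end{proof}

\begin{proposition}\label{prop:initial}
The kernel of $T(C)\to\cQ$ is $\init J$.
\end{proposition}

\begin{proof}
Write $\Lambda=T(C)[t;g]$. For a graded vector space $M$, let $M[[t]]$ be the graded space of series $\sum_{n\ge0} t^nm_n$. Consider the graded left $\Lambda$-module structures on $M[[t]]$ that extend the given action of $t$. Since $ct^j=t^jg^j(c)$, such a structure is determined by the formulas
\[
c\cdot m=\sum_{n\ge0}t^n\,(g^nc)_n\,m\qquad(c\in C,\ m\in M).
\]
Here the operators $c_n$ on $M$ are linear in $c$ and of degree $|c|+n$, and are otherwise arbitrary. These structures therefore correspond to the actions on $M$ of the graded algebra underlying $\cD$.

The coefficient of $t^n$ in $\rho(c)\cdot m$ is
\[
\Bigl((g^ndc)_n+(c+gc)_{n-1}+\sum_{i+j=n-1}(g^nc')_i\,(g^jc'')_j\Bigr)m .
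\]
As $j\equiv n+i+1 \pmod 2$, the expression in brackets is $d((g^nc)_n)$. Hence \emph{$J$ annihilates $M[[t]]$ if and only if $M$ is a $\cQ$-module}.

First take $M=\cQ$, and suppose that $t^r(w+tw_1+\cdots)\in J$. Since $t$ is injective on $M[[t]]$, the element $w+tw_1+\cdots$ acts as zero. Applying it to $1$ and reducing modulo $t$ shows that $w$ vanishes in $\cQ$.

For the converse, let $J'=\{u\in\Lambda\mid t^ru\in J\text{ for some }r\}$. This is a graded two-sided ideal, because $t^2$ is central. Left multiplication by $t$ is injective on $\Lambda/J'$, and its cokernel is $M=T(C)/\init J$. A graded linear section $M\to\Lambda/J'$ therefore identifies the $t$-adic completion of $\Lambda/J'$ with $M[[t]]$. This $\Lambda$-module is annihilated by $J$, so $M$ is a $\cQ$-module. On it $c_0$ acts as left multiplication by $c$. If $w\in T(C)$ vanishes in $\cQ$, then $w\cdot1=0$ in $M$, which means that $w\in\init J$.
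\end{proof}

\begin{corollary}\label{cor:N}
There is an algebra isomorphism $N\cong T(V)/(T(V)\cap\init J)$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:free}, applied to $\cD$ with $\gamma=1$ and $\delta=d$, shows that $D\to\cQ$ is injective. So $T(V)\to D$ and $T(V)\to\cQ$ have the same kernel.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The right ideals in the theorem are
\[
S_n=\ov N\cap\theta_*^n(\ov D).
\]
The main point is that $S_n$ generates $\ker\theta_*\cap\im\theta_*^n$ as a right $D$-module. To prove this, we show that every $N$-linear endomorphism of $D$ agrees on $\ov ND$ with an operator that commutes with $\theta_*$. That operator is built as a power series, and the obstructions vanish because $D$ is free over $N$.

Let $L$ be the differential graded algebra of graded linear endomorphisms of $\cD$, so that $H_*(L)=\End(D)$. Let $\lambda\colon\cD\to L$ be left multiplication. Form the convolution algebra $L\oplus\Hom(C,L)$, with its usual differential. For $\ell\in L$ and $a,b\in\Hom(C,L)$, its products are
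\[
(\ell a)(c)=\ell\,a(c),\qquad(a\ell)(c)=a(c)\,\ell,\qquad(ab)(c)=a(c')\,b(c'').
\]
It has the involution given by $g\ell=\ell$ and $(ga)(c)=a(gc)$.

Let $\cR$ be the algebra of skew power series $\sum_{n\ge0}\phi_nt^n$ over this convolution algebra, with $t\phi=g(\phi)t$ and $dt=0$. Let $\cR^+$ consist of the series with $\phi_0=0$ and all $\phi_n\in\Hom(C,L)$. Define
\[
\xi=\sum_{n\ge0}\xi_nt^{n+1}\in\cR^+,\qquad\xi_n(c)=\lambda(c_n).
\]
Equation \eqref{eq:d} gives $d\xi+t\xi+\xi t+\xi^2=0$. For $m\ge0$ put
\[
\nabla_m\phi=d\phi+(t+\xi)\phi+\phi\,(t+g^m\xi).
\]
Since $d(t+\xi)+(t+\xi)^2=t^2$ is central and $t^m\xi=(g^m\xi)t^m$, we have
\begin{equation}\label{eq:nabla}
\nabla_0^2=0,\qquad\nabla_0(\phi t^m)=(\nabla_m\phi)\,t^m .
\end{equation}

\begin{lemma}\label{lem:action}
The algebra $\cR$ acts on $\ov\cD$ by operators that commute with $\theta$. If $\nabla_0\phi=0$, then $\phi$ acts as a chain map.
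\end{lemma}

\begin{proof}
For $\ell\in L$ and $a\in\Hom(C,L)$, set
\[
\ell\cdot(c_nw)=c_n\,\ell(w),\qquad
a\cdot(c_nw)=c'_n\,a(g^{n+1}c'')(w),\qquad
t\cdot(c_nw)=c_{n-1}w .
\]
The first two formulas respect convolution, by coassociativity. Both $ta$ and $g(a)t$ send $c_nw$ to $c'_{n-1}\,a(g^{n+1}c'')(w)$. As $t$ is locally nilpotent, we obtain an action of $\cR$.

Clearly $\theta$ commutes with $\ell$ and $t$. Both $\theta a$ and $a\theta$ send $c_nw$ to $(gc')_{n-1}\,a(g^{n+1}c'')(w)$.

By \eqref{eq:d}, the differential of $\ov\cD$ is the operator $d_0+\theta+t+\xi$, where $d_0(c_nw)=(dc)_nw+c_n\,dw$. The commutator of $d_0$ with $\phi\in\cR$ is the action of $d\phi$. So the commutator of the whole differential with $\phi$ is the action of $\nabla_0\phi$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
If $y\in\cR^+$ is homogeneous and $\nabla_my=0$, then there is a $\psi\in\cR$ of degree $|y|+1$ with $y+\nabla_m\psi\in\cR^+t$.
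\end{lemma}

\begin{proof}
Write $y=\sum_{n\ge0} y_nt^{n+1}$. Since $\cD$ is a free algebra, there is a unique linear map $\eta\colon\cD\to L$ with
\[
\eta(c_n)=y_n(c),\qquad\eta(ab)=\lambda(a)\eta(b)+\eta(a)\lambda(g^mb).
\]
By \eqref{eq:d}, the coefficient of $t^{n+1}$ in $\nabla_my$, evaluated at $c$, is $d\eta(c_n)+\eta(d(c_n))$. Hence $\eta$ is a chain map. It induces a map $\eta_*\colon D\to\End(D)$ with the same product rule.

Choose a homogeneous basis $\{q_j\}$ of the left $N$-module $D$. Since $g$ restricts to an automorphism of $N$, we can define $\ell_*\in\End(D)$ by
\[
\ell_*\bigl(g^m(b)\,q_j\bigr)=\eta_*(b)(q_j)\qquad(b\in N).
\]
Evaluating on the elements $g^m(b)q_j$ and using the product rule, we find that
\[
\eta_*(a)=\lambda_*(a)\,\ell_*+\ell_*\,\lambda_*(g^ma)\qquad(a\in N).
\]
Represent $\ell_*$ by a cycle $\ell\in L$. Then the chain map
\[
y_0+\xi_0\ell+\ell\,g^m(\xi_0)\colon C\to L
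\]
is zero in homology. As we work over a field, it equals $dh$ for some $h\in\Hom(C,L)$. Put $\psi=\ell+ht$. Modulo $\cR^+t$ we have
\[
\nabla_m\psi\equiv\bigl(\xi_0\ell+\ell\, g^m(\xi_0)+dh\bigr)t=y_0t\equiv y. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:induced}
Let $\Gamma\subset D$ be a graded subspace such that multiplication $N\otimes\Gamma\to D$ is an isomorphism. For every $n\ge1$ it restricts to an isomorphism
\[
S_n\otimes\Gamma\cong\ker\theta_*\cap\im\theta_*^n .
\]
\end{proposition}

\begin{proof}
Let $f\colon D\to D$ be a homogeneous left $N$-linear map, represented by a cycle $\tilde f\in L$. The chain map $\xi_0\tilde f+\tilde f\xi_0\colon C\to L$ is zero in homology, so it equals $dh$ for some $h$. Then $\phi^{(1)}=\tilde f+ht$ satisfies $\nabla_0\phi^{(1)}\in\cR^+t$.

Suppose that $\nabla_0\phi^{(m)}=yt^m$, with $y\in\cR^+$ and $m\ge1$. By \eqref{eq:nabla}, $\nabla_my=0$. Take $\psi$ from Lemma \ref{lem:obstruction} and put $\phi^{(m+1)}=\phi^{(m)}+\psi t^m$. Then $\nabla_0\phi^{(m+1)}\in\cR^+t^{m+1}$. The $t$-adic limit $\phi$ has constant term $\tilde f$ and satisfies $\nabla_0\phi=0$.

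By Lemma \ref{lem:action}, $\phi$ induces an operator $\phi_*$ on $\ov D$ that commutes with $\theta_*$. Since $\phi\cdot(c_0w)=c_0\tilde f(w)$, we have $\phi_*(aw)=af(w)=f(aw)$ for $a\in V$ and $w\in D$. Thus $\phi_*$ agrees with $f$ on $\ov ND=\ker\theta_*$. Consequently $f$ preserves $\ker\theta_*\cap\im\theta_*^n$.

Now let $\{q_j\}$ be a homogeneous basis of $\Gamma$, and let $\sum a_jq_j$, with $a_j\in N$, lie in $\ker\theta_*\cap\im\theta_*^n$. Take for $f$ the $j$th coordinate map $D\to N\subset D$. We conclude that $a_j\in S_n$. The reverse inclusion holds because $\theta_*$ is right $D$-linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) For each $n\ge1$ choose a linear map $\sigma_n\colon S_n\to\ov D$ of degree $n$ such that $\theta_*^n\sigma_n$ is the inclusion. Together they give $\sigma\colon S\to\ov D$, and hence an algebra map $T(S)\to D$.

Since $D$ is free over the connected algebra $N$, a graded subspace $\Gamma$ satisfies $N\otimes\Gamma\cong D$ exactly when it is a complement of $\ov ND$. Fix such a complement. The map $\theta_*^n$ identifies $\ker\theta_*^{n+1}/\ker\theta_*^n$ with $\ker\theta_*\cap\im\theta_*^n$. By Proposition \ref{prop:induced}, the map
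\[
\Sigma^nS_n\otimes\Gamma\to\ker\theta_*^{n+1}/\ker\theta_*^n,\qquad a\otimes q\mapsto\sigma_n(a)q,
\]
is therefore an isomorphism. The kernels of the powers of $\theta_*$ exhaust $\ov D$, since $\theta_*$ lowers degree. Hence
\[
\F\oplus(S\otimes\Gamma)\xrightarrow{\ \cong\ }D/\ov ND .
\]
In particular $\F\oplus\sigma(S)\Gamma$ is again a complement of $\ov ND$, and we may repeat the argument. After $k$ steps we have
\[
\F\oplus S\oplus\dots\oplus S^{\otimes(k-1)}\oplus(S^{\otimes k}\otimes\Gamma)\xrightarrow{\ \cong\ }D/\ov ND .
\]
The last summand vanishes in degrees below $k$. So $T(S)$ maps isomorphically onto a complement of $\ov ND$, which proves (i).

(ii) This is Corollary \ref{cor:N}.

(iii) Lemma \ref{lem:gysin} gives
\begin{equation}\label{eq:count}
P(\ker\theta_*)+P(\coker\theta_*)=vP(D).
\end{equation}
By freeness, $P(\ker\theta_*)=P(\ov ND)=P(D)-P(D)/P(N)$. Hence
\[
P(\coker\theta_*)=P(D)-1-x^{-1}\bigl(P(D)/P(N)-1\bigr).
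\]
Substituting in \eqref{eq:count} and multiplying by $x/P(D)$ yields the first formula. The second follows from it, because $P(D)=P(N)/(1-P(S))$ by (i).
\end{proof}

\section{Proof of Theorem \ref{thm:section}}\label{sec:section}

In this section we identify $Y$ with the image of a section, so that $X=Y\cup_A gY$. We take $C=\rC(X)$ without assuming that $X$ has one vertex. In particular $A$ may be disconnected.

Let $\cE\subset\cD$ be the closed subalgebra generated by the $y_0$ with $y\in\rC(Y)$, and the $a_n$ with $a\in\rC(A)$ and $n\ge1$. On these generators \eqref{eq:d} reads
\[
d(y_0)=(dy)_0,\qquad d(a_n)=(da)_n+\sum_{i+j=n-1}a'_ia''_j .
\]
Give a generator with index $n$ the \emph{weight} $n+1$. Then $d$ preserves weight, while $\theta$ maps $\ov\cE$ to itself and lowers weight by one. A word of length $\ell$ and degree $m$ has weight between $\ell$ and $\ell+m$. So $\cE$ is the product of its weight components $\cE_s$.

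The next proposition recovers \eqref{eq:GW} in our model. The cover of $\tD_s$ in its proof is the one used in \cite[Section 5]{GW}.

\begin{proposition}\label{prop:weight}
We have $D\cong\bigoplus_{s\ge0}H_*(\cE_s)$ as algebras, and $H_*(\cE_s)\cong\rH_*(Y^{\wedge s}/\tD_s)$ for $s\ge1$. The subalgebra $N$ is generated by elements of weights one and two.
\end{proposition}

\begin{proof}
Give the generators of $\cD$ and of $\cE$ the linear part of the differential. The quotient of these two complexes is the total complex of
\[
\cdots\xrightarrow{1+g}C/\rC(A)\xrightarrow{1+g}C/\rC(A)\xrightarrow{1+g}C/\rC(Y)\to0 .
\]
This sequence is exact, because $C/\rC(A)=\F G\otimes\rC(Y/A)$. Filtering by word length shows that $\cE\to\cD$ is a quasi-isomorphism. The word length spectral sequences of the $\cE_s$ together have
\begin{equation}\label{eq:E1}
E^1=T\Bigl(\rH_*(Y)_0\oplus\bigoplus_{n\ge1}\rH_*(A)_n\Bigr),
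\end{equation}
where the outer subscript is the index of the generator. Since $Y$ is connected, each generator here has degree at least half its weight. So each degree of $D$ involves finitely many weights, and $D\cong\bigoplus_sH_*(\cE_s)$.

The set $\tD_s$ is the union of the $s-1$ pointed subsets $\{y_i=y_{i+1}\in A\}$ of $Y^{\wedge s}$. Their intersections, together with $Y^{\wedge s}$ itself, form a cube indexed by the compositions $s=\alpha_1+\dots+\alpha_\ell$. The vertex at $\alpha$ is $Y_{\alpha_1}\wedge\dots\wedge Y_{\alpha_\ell}$, where $Y_1=Y$ and $Y_k=A$ for $k\ge2$. The edges are diagonal maps. By the Mayer--Vietoris resolution, the total complex of the reduced chains of this cube computes $\rH_*(Y^{\wedge s}/\tD_s)$. The Alexander--Whitney maps are natural and associative, so they map this total complex to $\cE_s$. This map is a quasi-isomorphism, since it is one at each vertex.

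Finally, the section splits the exact sequence
\[
0\to\rC(Y/A)\xrightarrow{1+g}C\to\rC(Y)\to0 .
\]
Hence $V\cong\rH_*(Y)\oplus\rH_*(Y/A)$. The first summand maps to weight one in $D$. A class in the second is represented by $y+gy$, where $y\in\rC(Y)$ and $dy\in\rC(A)$. The element $\zeta=(dy)_1+y'_0y''_0$ is a cycle of $\cE_2$, and by \eqref{eq:d}
\[
\zeta+d(y_1)=(y+gy)_0+y'_0\,(y''+gy'')_0 .
\]
The right side is a cycle of $T(C)$ with linear part $y+gy$. These cycles and $\rH_*(Y)$ therefore generate $T(V)$, and their images generate $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}]
(i) By Proposition \ref{prop:weight}, $N$ and the ideals $S_n$ are graded by weight. Give $\Sigma^nS_n$ the weight of $S_n$ increased by $n$, and choose $\sigma_n$ to raise weight by $n$. Then $N\otimes T(S)\to D$ preserves weight. This proves the first claim.

On $\ov\cE$, the chain map $\theta$ has kernel $\rC(Y)_0\otimes\cE$ and cokernel $\rC(Y/A)_0\otimes\cE$, weight by weight. The homology of its mapping fibre is an extension of $\ker\theta_*$ by $\coker\theta_*$. It also lies in a long exact sequence between the homology of this kernel and that of this cokernel. Thus, coefficient by coefficient,
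\[
P_z(\ker\theta_*)+zP_z(\coker\theta_*)\le\bigl(z\rP(Y)+z^2\rP(Y/A)\bigr)P_z(D).
\]
The two sides agree at $z=1$, by \eqref{eq:count} and the splitting of $V$. So they are equal. As before,
\begin{align*}
P_z(\ker\theta_*)&=P_z(D)-P_z(D)/P_z(N),\\
P_z(\coker\theta_*)&=P_z(D)-1-(zx)^{-1}\bigl(P_z(D)/P_z(N)-1\bigr).
\end{align*}
Substituting and multiplying by $x/P_z(D)$ gives the formula.

(ii) The right side of \eqref{eq:GTW} is the Poincar\'e series of \eqref{eq:E1}. So \eqref{eq:GTW} holds exactly when the word length spectral sequence of $\cE$ collapses at $E^1$. Both this spectral sequence and the cobar spectral sequence of $A$ are multiplicative, so it is enough to compare differentials on generators.

Extend $\Delta$ to a derivation of $T(\rC(A))$. Let $\iota\colon T(\rC(A))\to\cE[[t]]$, with $t$ central, be the algebra map $a\mapsto\sum_{n\ge0}a_nt^n$. It satisfies $d\iota(u)=\iota(du)+t\,\iota(\Delta u)$.

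Suppose that $d^1,\dots,d^{r-1}$ vanish in the cobar spectral sequence of $A$, and let $a\in\rH_*(A)$. There are chains $u^{(i)}\in\rC(A)^{\otimes i}$, for $1\le i\le r$, such that $u^{(1)}$ represents $a$ and $du^{(i+1)}=\Delta u^{(i)}$ for $i<r$. Then $d^ra$ is the class of $\Delta u^{(r)}$, and
\[
d\sum_{i=1}^rt^{i-1}\iota(u^{(i)})=t^r\,\iota(\Delta u^{(r)}).
\]
The coefficient of $t^n$ shows that $a_n$ survives to $E^r$. The classes in $\rH_*(Y)_0$ are permanent cycles. Hence $d^1,\dots,d^{r-1}$ vanish for $\cE$ as well. The coefficient of $t^{2r+1}$ shows that the component of $d^r(a_{2r+1})$ in $(\rH_*(A)_1)^{\otimes(r+1)}$ is a copy of $d^ra$. So if $d^r\ne0$ for $A$, then $d^r\ne0$ for $\cE$. Thus one spectral sequence collapses if and only if the other does.
\end{proof}

\begin{example}\label{eg:massey}
Let $G$ act trivially on $X=A=Y=(S^2\vee S^2)\cup e^5$, where the cell is attached by the Whitehead product $[i_1,[i_1,i_2]]$. The reduced diagonal vanishes in homology for degree reasons. The Adams--Hilton model \cite{AH} of $\Omega A$ has generators $a,b$ of degree 1 and $e$ of degree 4, with $de=a^2b+ba^2$. So $H_3(\Omega A)$ has dimension 7, while the $E^1$ term of the cobar spectral sequence has dimension 8 in that degree. Hence $d^2e\neq0$, and \eqref{eq:GTW} fails.

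The proof above shows that $d^2(e_5)\ne0$ in $\cE_6$. This differential goes from length 1 to length 3, so it persists after dividing by the words of length 6. That quotient gives the Mayer--Vietoris spectral sequence of $\tD_6$. Hence the formula of \cite[Theorem 1.2]{GW}, which counts its $E^1$ term, fails too. The gap in the proof there is the passage from $d^1=0$ to collapse. When $A$ is a suspension, as in the worked example of \cite{GW}, the cobar spectral sequence does collapse.
\end{example}

\section{Proof of Theorem \ref{thm:formal}}\label{sec:formal}

Let $C$ be a coalgebra with an involution. Consider the algebra
\[
\mathcal F(C)=\bigoplus_{\ell\ge0}C^{\otimes\ell}((t)),\qquad tw=g(w)t .
\]
It has three commuting derivations of square zero that annihilate $t$. They are $d$, the commutator with $t$, and the derivation $c\mapsto c'tc''$. Their sum is a differential $\partial$, and $\partial c=\rho(c)$.

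For $C=V$ and $w\in T(V)$ we can write $\partial w=\delta(w)t$. Then $\delta^2=0$, $\delta g=g\delta$, and
\[
\delta c=c+gc+c'g(c'')\quad(c\in V),\qquad\delta(ab)=\delta(a)g(b)+a\delta(b).
\]
So $\delta$ satisfies the hypotheses of Lemma \ref{lem:free} with $\gamma=g$. It preserves degree. We compute its homology by the usual localization argument of Smith theory.

\begin{lemma}\label{lem:tate}
If $X$ is finite, the action is formal and $A$ is formal, then $P(\ker\delta/\im\delta)=E(1,x)$.
\end{lemma}

\begin{proof}
For an $\F G$-module $M$, put $\widehat M=\ker(1+g)/\im(1+g)$. Each module is the sum of a trivial module and a free one, so the natural map $\widehat M\otimes\widehat{M'}\to\widehat{M\otimes M'}$ is an isomorphism. In particular $\widehat V$ is a coalgebra, dual to $\ov R$.

Filter $(T(V),\delta)$ by word length. This filtration is finite in each degree. The part of $\delta$ that preserves length is $1+g$, so $E^1=T(\widehat V)$. Since $1\otimes g$ acts trivially on $\widehat V\otimes\widehat V$, the differential $d^1$ is the cobar differential. Hence $P(E^2)=E(1,x)$. It remains to show that $E^2=E^\infty$.

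After tensoring with $\F[t^{\pm1}]$, this is the word length spectral sequence of $\mathcal F(V)$. For any $C$, the $E^1$ term for $\mathcal F(C)$ is the sum of the Tate hyperhomology groups of $G$ with coefficients in the complexes $C^{\otimes\ell}$. Equivariant quasi-isomorphisms induce isomorphisms on this term. So does the inclusion $\rC(A)\to\rC(X)$, because $\rC(X)^{\otimes\ell}/\rC(A)^{\otimes\ell}$ is a bounded complex of free $\F G$-modules. The coalgebras
\[
V,\qquad\rC(X),\qquad\rC(A),\qquad\rH_*(A)
\]
therefore have isomorphic spectral sequences from $E^1$ on. For the last of them, $\partial$ raises length by exactly one, so $E^2=E^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
As the action is formal, we may take $C=V$ in Section \ref{sec:N}. The ideal $I=\langle\delta V\rangle$ is stable under $g$, and $\rho(c)=\delta(c)t$. Hence $J=\bigoplus_{r\ge1}t^rI$ and $\init J=I$. Corollary \ref{cor:N} gives $N\cong T(V)/I$.

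Suppose that $X$ is finite and $A$ is formal. Since $\delta$ preserves degree, we have, using Lemma \ref{lem:tate},
\[
P(\ker\delta)+P(\im\delta)=\frac1{1-v},\qquad P(\ker\delta)-P(\im\delta)=E(1,x).
\]
Lemma \ref{lem:free} now gives
\[
\frac1{P(N)}=\frac12\Bigl(\frac1{E(1,x)}+1-v\Bigr).
\]
Substituting this in Theorem \ref{thm:main}(iii) proves the first formula.

Suppose instead that $X$ is formal and the action is trivial. Then weight on $N$ is word length, and $\delta$ is the cobar differential of $V$, which raises length by one. Thus
\[
P_z(\ker\delta)+z^{-1}P_z(\im\delta)=\frac1{1-zv},\qquad P_z(\ker\delta)-P_z(\im\delta)=E(z,x).
\]
By Lemma \ref{lem:free},
\[
\frac1{P_z(N)}=\frac1{1+z}\Bigl(\frac z{E(z,x)}+1-zv\Bigr).
\]
Substituting this in Theorem \ref{thm:section}(i), with $Y=A=X$, proves the second formula.
\end{proof}

\section{Proof of Proposition \ref{prop:example}}\label{sec:example}

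Let $K$ be a finite connected formal pointed simplicial set, and let $G$ exchange the factors of $X=K\times K$. The shuffle map $C_*(K)\otimes C_*(K)\to C_*(X)$ is an equivariant quasi-isomorphism that respects coproducts. Adjoining counits to a zigzag for $K$ and taking its tensor square shows that the action is formal. The fixed set is the diagonal copy of $K$, which is formal as well. The map $a\mapsto a\otimes a$ identifies $R$ with $H^*(K)$, with all degrees doubled. Thus Theorem \ref{thm:formal} computes $P(D)$ from the ring $H^*(K)$.

If $|K|$ is a manifold of dimension at least two, then the complement of the diagonal is connected. The orbit projection then has no section.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Take for $K$ the 2-skeleton of the nerve of $G$, whose realization is $\RP^2$. Its normalized mod 2 chains have zero differential, so it is formal. Here $R=\F[u]/(u^3)$ with $|u|=2$. The minimal resolution of $\F$ over $R$ is periodic, with differentials alternately $u$ and $u^2$. Hence
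\[
E(1,x)=\frac{1+x^2}{1-x^6},\qquad v=2x+3x^2+2x^3+x^4 .
\]
By Theorem \ref{thm:formal},
\begin{align*}
\frac{2(1-x)(1+x^2)}{P(D)}
&=(1-v)(1-x)(1+x^2)-2x(1+x^2)+(1+x)(1-x^6)\\
&=2(1-2x-2x^3+x^5).\qedhere
\end{align*}
\end{proof}

The Betti numbers $b_n$ of this loop space satisfy $b_n=2b_{n-1}+2b_{n-3}-b_{n-5}$ for $n\ge5$. In degrees 1 to 10 they are
\[
1,\ 3,\ 7,\ 16,\ 37,\ 87,\ 203,\ 473,\ 1104,\ 2577 .
\]

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 409--412.

\bibitem{AH} J. F. Adams and P. J. Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. 30 (1956), 305--330.

\bibitem{AG} D. J. Anick and T. H. Gulliksen, \emph{Rational dependence among Hilbert and Poincar\'e series}, J. Pure Appl. Algebra 38 (1985), 135--157.

\bibitem{Bubenik} P. Bubenik, \emph{Free and semi-inert cell attachments}, Trans. Amer. Math. Soc. 357 (2005), 4533--4553.

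\bibitem{Carlsson} G. Carlsson, \emph{A simplicial group construction for balanced products}, Topology 23 (1984), 85--89.

\bibitem{Cohn} P. M. Cohn, \emph{Free Rings and Their Relations}, second edition, Academic Press, 1985.

\bibitem{EM} S. Eilenberg and J. C. Moore, \emph{Homology and fibrations I}, Comment. Math. Helv. 40 (1966), 199--236.

\bibitem{GTW} M. Gao, C. Tan and J. Wu, \emph{Loop homological invariants associated to real projective spaces}, arXiv:1501.05413.

\bibitem{GW} M. Gao and J. Wu, \emph{Homology decompositions of the loops on 1-stunted Borel constructions of $C_2$-actions}, Algebr. Geom. Topol. 13 (2013), 3175--3201.

\bibitem{Gulliksen} T. H. Gulliksen, \emph{On the Hilbert series of the homology of differential graded algebras}, Math. Scand. 46 (1980), 15--22.

\bibitem{Kharchenko} V. K. Kharchenko, \emph{Algebras of invariants of free algebras}, Algebra and Logic 17 (1978), 316--321.

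\bibitem{Lemaire} J.-M. Lemaire, \emph{Alg\`ebres connexes et homologie des espaces de lacets}, Lecture Notes in Math. 422, Springer, 1974.

\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{Wu} J. Wu, \emph{On fibrewise simplicial monoids and Milnor--Carlsson's constructions}, Topology 37 (1998), 1113--1134.

\end{thebibliography}

\end{document}
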